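\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\dd}{{\rm d}}
\newcommand{\eqd}{\overset{\rm d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bet}{\mathtt{Beta}}

\begin{document}

\title{A short proof of the characterisation of residual allocations by random colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Break the unit interval by residual allocation, colour each part independently
with probability $p$, and let $Z$ be the total coloured length. Bj\"ornberg,
Mailler, M\"orters and Ueltschi proved that the law of $Z$ identifies the
residual allocation if and only if $p\neq1/2$. We give short, elementary proofs
of both directions. Uniqueness comes from a thinning inequality and a single
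test polynomial. Non-uniqueness comes from an explicit combination of three
Beta distributions, which replaces the fractional calculus of the original
argument.
\end{abstract}

\maketitle

\section{Introduction}

A random partition of $[0,1]$ has infinitely many coordinates, but in several
models only one number derived from it is accessible: the total length of a
randomly coloured set of parts. Bj\"ornberg, Mailler, M\"orters and Ueltschi
\cite{BMMU} determined when the law of this number identifies a partition
formed by residual allocation. The purpose of this note is to prove their two
theorems, in full generality, by simpler means.

Section \ref{sec background} recalls where the problem comes from, and Section
\ref{sec setting} states the results. They are proved in Sections
\ref{sec unique} and \ref{sec non-unique}. Section \ref{sec comments} compares
the arguments with those of \cite{BMMU}, which are the only earlier proofs
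known to us.

\subsection{Loop models and divide-and-color models}
\label{sec background}

In the weighted interchange model on the complete graph, Bj\"ornberg,
Fr\"ohlich and Ueltschi \cite{BFU} computed the limiting law of the total length
of randomly coloured cycles. It agrees with the conjecture that the long cycles
have Poisson--Dirichlet lengths, and one would like to know which other limits
it rules out. The same inverse problem arises in the work of Steif and Tykesson
\cite{ST}, where an exchangeable partition of $\mathbb N$ is observed only
through a random colouring of its blocks. Some hypothesis on the partition is
needed for a positive answer, as an example of Holroyd shows
\cite[Section 4.3]{BMMU}. For the general theory of such random sums, see
Pitman's survey \cite{Pit}.

\subsection{Setting and results}
\label{sec setting}

Let $\mu$ be a probability measure on $[0,1]$ with $\mu(\{0\})=0$, and let
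$Y_1,Y_2,\dots$ be independent with law $\mu$. The \emph{residual allocation}
from $\mu$ has parts of lengths
\[
X_i=R_{i-1}Y_i,\qquad\text{where}\quad R_0=1,\quad R_n=(1-Y_1)\cdots(1-Y_n).
\]
The remainders $R_n$ decrease and $\EE[R_n]=(1-\EE[Y_1])^n\to0$. Hence
$R_n\to0$ and $\sum_iX_i=1$ almost surely. An atom of $\mu$ at $0$ would only
insert empty parts, which is why it is excluded. The choice
$\mu=\Bet(1,\theta)$ gives $\mathtt{GEM}(\theta)$, whose decreasing
rearrangement is the Poisson--Dirichlet partition $\mathtt{PD}(\theta)$.

\begin{definition}
Give the parts i.i.d.\ $\mathtt{Bernoulli}(p)$ colours $\eps_1,\eps_2,\dots$,
independent of $(Y_i)_{i\geq1}$. The \emph{Bernoulli($p$) convolution} of $\mu$
is the law of $\sum_{i\geq1}\eps_iX_i$.
\end{definition}

The first result is \cite[Theorem 1.1]{BMMU}.

\begin{theorem}
\label{thm unique}
Suppose that $0<p<1$ and $p\neq1/2$. Two probability measures $\mu,\nu$ on
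$[0,1]$ that have no atom at $0$ and share their Bernoulli($p$) convolution are
equal.
\end{theorem}

For $p=1/2$, \cite[Theorem 1.2]{BMMU} asserts that infinitely many measures
without an atom at $0$ share the convolution of $\Bet(1,\theta)$, whatever the
value of $\theta$. Closed-form examples are given there for $\theta=2$. We prove
the theorem with explicit examples for every $\theta$.

\begin{theorem}
\label{thm non-unique}
For $\theta>0$, put $a=\theta/2$ and
\[
g(y)=1-3(a+1)y+(a+1)(a+2)y^2 .
\]
Then
\begin{equation}
\label{def nu}
\dd\nu_t(y)=\theta(1-y)^{\theta-1}\bigl(1+t\,g(y)\bigr)\,\dd y,
\qquad 0\leq t\leq\tfrac45,
\end{equation}
defines distinct probability measures on $[0,1]$, all with the same
Bernoulli($1/2$) convolution as $\nu_0=\Bet(1,\theta)$.
\end{theorem}

No result of \cite{BMMU} is used below. Besides the Beta integral, we rely only
on the fact that a finite signed measure on $[0,1]$ is determined by its moments
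of orders $0,1,2,\dots$, which follows from the Weierstrass approximation
theorem.

\section{Uniqueness for $p\neq1/2$ (proof of Theorem \ref{thm unique})}
\label{sec unique}

Both theorems start from the standard fixed-point description of the
convolution \cite{FT,DF}, as they do in \cite{BMMU}. We include its proof.
Throughout, $\eps$ is a $\mathtt{Bernoulli}(p)$ variable independent of
everything else.

\begin{lemma}
\label{lem fixed}
Let $\mu(\{0\})=0$, and let $Y\sim\mu$ and $Z\in[0,1]$ be independent. The law
of $Z$ is the Bernoulli($p$) convolution of $\mu$ if and only if
\begin{equation}
\label{eq fixed}
Z\eqd Z+Y(\eps-Z).
\end{equation}
\end{lemma}

\begin{proof}
Put $F_i(z)=z+Y_i(\eps_i-z)$. Then $\sum_i\eps_iX_i=F_1(Z')$, where $Z'$ is the
same series formed from $(Y_i,\eps_i)_{i\geq2}$. So the convolution satisfies
\eqref{eq fixed}. Conversely, let $Z$ satisfy \eqref{eq fixed} and be
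independent of the $F_i$. Then
\[
Z\eqd F_1\circ\dots\circ F_n(Z)=\sum_{i=1}^n\eps_iX_i+R_nZ
\]
for all $n$, and the right side tends to $\sum_i\eps_iX_i$ almost surely.
\end{proof}

The $n$th power of the right side of \eqref{eq fixed} is a polynomial in $Y$
with top coefficient $(\eps-Z)^n$. Unequal colour probabilities prevent this
coefficient from having mean zero, because the rarer colour is, in law, a
thinning of the commoner one.

\begin{lemma}
\label{lem thinning}
Let $p<1/2$, $\mu(\{0\})=0$ and $\mu\neq\delta_1$. Then $Z=\sum_i\eps_iX_i$
satisfies $\EE[(\eps-Z)^n]>0$ for all $n\geq2$.
\end{lemma}

\begin{proof}
The parts of colour $0$ have total length $1-Z$. Keep each of them independently
with probability $r=p/(1-p)<1$, and let $W$ be the total length kept. Since
$(1-p)r=p$, we have $W\eqd Z$. Given the partition and its colours, $W$ has mean
$r(1-Z)$. Also $0\leq W\leq1-Z$, and both inequalities are strict if the first
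two parts are nonempty, both have colour $0$, and just one of them is kept. This
event has positive probability because $\mu\neq\delta_1$. Therefore
\[
\EE[Z^n]=\EE[W^n]<\EE\bigl[W(1-Z)^{n-1}\bigr]=r\,\EE\bigl[(1-Z)^n\bigr],
\]
and so $\EE[(\eps-Z)^n]\geq p\,\EE[(1-Z)^n]-(1-p)\,\EE[Z^n]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unique}]
Let $Z$ have the common convolution as its law. Swapping the colours turns
$(p,Z)$ into $(1-p,1-Z)$, so we may take $p<1/2$. Suppose that $\mu\neq\nu$. One
of the two is not $\delta_1$, so Lemma \ref{lem thinning} applies to $Z$.

Choose $c>0$ so that $\sigma=\mu-c\nu$ has first moment zero. Distinct
probability measures are not proportional, so $\sigma\neq0$. As $\sigma$ has no
atom at $0$, the measure $y\,\dd\sigma(y)$ is nonzero too. Hence there is a least
$n\geq1$ with $\int y^n\,\dd\sigma(y)\neq0$, and $n\geq2$ by the choice of $c$.
The polynomial
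\[
P(y)=\EE\bigl[(Z+y(\eps-Z))^n\bigr]-\EE[Z^n]
\]
integrates to zero against both $\mu$ and $\nu$, by \eqref{eq fixed}. It has no
constant term, so only its term of degree $n$ survives integration against
$\sigma$:
\[
0=\int P\,\dd\sigma=\EE\bigl[(\eps-Z)^n\bigr]\int y^n\,\dd\sigma(y).
\]
Neither factor on the right is zero, a contradiction.
\end{proof}

\section{Non-uniqueness for $p=1/2$ (proof of Theorem \ref{thm non-unique})}
\label{sec non-unique}

Now let $p=1/2$ and $a=\theta/2$. Fix $Z\sim\Bet(a,a)$ and denote its density by
$q$. For a finite signed measure $\sigma$ on $[0,1]$, define the measure
$T\sigma$ by
\[
T\sigma(A)=\int\PP\bigl(Z+y(\eps-Z)\in A\bigr)\,\dd\sigma(y).
\]
The map $T$ is linear and preserves total mass. In view of Lemma
\ref{lem fixed}, we look for probability measures $\nu$ such that $T\nu$ has
density $q$.

Write $(u)_n=u(u+1)\cdots(u+n-1)$, so that $\Bet(u,v)$ has $n$th moment
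$(u)_n/(u+v)_n$. For integers $k\geq1$, let
$\beta_k=\frac{(a)_k}{(\theta)_k}\Bet(k,\theta)$, that is,
\begin{equation}
\label{def beta}
\dd\beta_k(y)=\frac{(a)_k}{(k-1)!}\,y^{k-1}(1-y)^{\theta-1}\,\dd y .
\end{equation}
The next lemma is a form of the classical product rule for Beta variables. The
case $k=1$ is an instance of an identity of Sethuraman \cite{Set}. Hitczenko and
Letac \cite{HL} also use $\Bet(k,\theta)$ steps, and keep the Beta fixed point by
changing the law of $\eps$. Here $\eps$ stays the same and we combine several
values of $k$.

\begin{lemma}
\label{lem beta}
The measure $T\beta_k$ has density $\frac12\bigl(x^k+(1-x)^k\bigr)\,q(x)$.
\end{lemma}

\begin{proof}
Let $Y\sim\Bet(k,\theta)$ be independent of $Z$. If $\eps=0$, then $Z+Y(\eps-Z)$
equals $(1-Y)Z$, whose $n$th moment is
\[
\frac{(\theta)_n}{(\theta+k)_n}\cdot\frac{(a)_n}{(\theta)_n}
=\frac{(a)_n}{(2a+k)_n}.
\]
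Its law is thus $\Bet(a,a+k)$, with density
$\frac{(\theta)_k}{(a)_k}(1-x)^kq(x)$. If $\eps=1$, we get $1-(1-Y)(1-Z)$
instead. Since $1-Z\eqd Z$, this has the reflected density
$\frac{(\theta)_k}{(a)_k}x^kq(x)$. Average the two and multiply by
$(a)_k/(\theta)_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm non-unique}]
Put $\sigma=\beta_1-3\beta_2+2\beta_3$. By \eqref{def beta} it has density
$a(1-y)^{\theta-1}g(y)$, so $\nu_t=2\beta_1+2t\sigma$, and these measures are
distinct. The polynomial
\[
x-3x^2+2x^3=x(1-x)(1-2x)
\]
changes sign under $x\mapsto1-x$, so $T\sigma=0$ by Lemma \ref{lem beta}. Hence
$T\nu_t=2T\beta_1$, which has density $q$. In particular $\nu_t$ has total mass
$1$. With $u=(a+1)y$ we have $g(y)\geq1-3u+u^2\geq-\frac54$, so $\nu_t\geq0$ for
$0\leq t\leq\frac45$. By Lemma \ref{lem fixed}, each of these probability
measures has Bernoulli($1/2$) convolution $\Bet(a,a)$.
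\end{proof}

\section{Comments}
\label{sec comments}

\subsection{Comparison with the original proofs}

The idea of proving uniqueness by taking moments in the fixed-point equation
belongs to \cite{BMMU}. There, two expansions of $\EE[Z^n]$ lead to a recursion
for the numbers $(1-\EE[(1-Y)^n])/\EE[Y]$, and a limit $n\to\infty$ then recovers
$\EE[Y]$. Expanding in $Y$ rather than $1-Y$, and testing against $\mu-c\nu$,
removes the recursion and the limit. Only the top coefficient matters, and it can
be read off from \eqref{eq fixed}.

Up to sign, this coefficient is the quantity in \cite[Lemma 2.3]{BMMU}. There it
is treated by separating even from odd $n$, expanding $Z^n$ over $n$-tuples of
parts, and sorting the tuples by their number of distinct entries. The thinning
inequality replaces these steps. Both versions of the lemma need
$\mu\neq\delta_1$, a condition left implicit in \cite{BMMU}: if $\mu=\delta_1$,
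just as if $p=1/2$, the variable $\eps-Z$ is symmetric and its odd moments
vanish.

For non-uniqueness, \cite{BMMU} derives an integral equation for the density of
$\nu$, identifies the convolution of $\mathtt{GEM}(\theta)$ through the Gamma
subordinator, and solves the equation with Riemann--Liouville fractional
derivatives. The idea of perturbing by a function antisymmetric about $1/2$ is
taken from there, and \eqref{def nu} corresponds to the choice $tx(1-x)(1-2x)$.
The simplification is that we only ever apply $T$ and never invert it. One
product of Beta moments gives the convolution of $\mathtt{GEM}(\theta)$ and the
perturbation together, and positivity reduces to a bound on a quadratic.

\subsection{More on the examples for $p=1/2$}

Any polynomial $h(x)=\sum_{k\geq1}h_kx^k$ with $h(1-x)=-h(x)$ can take the place
of the cubic. Indeed, $\sigma=\sum_kh_k\beta_k$ satisfies $T\sigma=0$ and has a
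bounded density with respect to $\beta_1$. So $2\beta_1+2t\sigma$ is a
probability measure with convolution $\Bet(a,a)$ whenever $|t|$ is small.

The residual allocations from the measures $\nu_t$ still have different laws
after their parts are sorted by size. Otherwise two of them would have the same
Bernoulli($1/3$) convolution, contrary to Theorem \ref{thm unique}.

\end{document}
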